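\documentclass[a4paper,12pt]{amsart}
\usepackage{times,a4wide,amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LLL}{\mathbb{L}}
\newcommand{\MM}{\mathcal M}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\ide}{id}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nm}{Nm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{convention}{Conventions}

\begin{document}

\title[Zero-cycles and self-maps of hyperk\"ahler varieties]{On zero-cycles and self-maps of hyperk\"ahler varieties with complex multiplication}
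\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider dominant rational self-maps of hyperk\"ahler varieties of $K3^{[n]}$-type which multiply the symplectic form by a non-real number $\lambda$. We prove Bloch's conjecture for their action on $0$-cycles whenever $\lambda$ is a root of unity of order divisible by $3$, with no restriction on the variety or on the order of the map. Using the algebraicity of the Kuga--Satake correspondence for K3 surfaces, we also prove it for maps of any degree and any non-real $\lambda$ when the Picard rank is at least $4$. A version up to nilpotence holds for arbitrary correspondences.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex projective hyperk\"ahler variety of dimension $2n$, with symplectic form $\omega$, and let $A^i(X)$ be its Chow groups with rational coefficients. The conjectures of Bloch and Beilinson predict that $A^{2n}(X)$ has $n+1$ graded pieces, the $k$-th of which is governed by the form $\omega^k$. A dominant rational map $f\colon X\dashrightarrow X$ satisfies $f^*\omega=\lambda\omega$ for an algebraic number $\lambda$, its \emph{multiplier}. We say that $f$ \emph{satisfies Bloch's conjecture} if some Chow--K\"unneth decomposition of $X$ induces a decomposition
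\[ A^{2n}(X)=A^{2n}_{(0)}(X)\oplus A^{2n}_{(2)}(X)\oplus\cdots\oplus A^{2n}_{(2n)}(X) \]
which is preserved by $f_*$, and such that the minimal polynomial of $f_*$ on $A^{2n}_{(2k)}(X)$ is the minimal polynomial of $\lambda^k$ over $\QQ$.

Camere, Cattaneo and Laterveer \cite{CCL} studied this question for the Lehn--Lehn--Sorger--van Straten (LLSvS) eightfold $Z$ of a cyclic cubic fourfold. It carries an automorphism $g$ of order $3$, whose multiplier is a primitive cube root of unity. They determined the action of $g$ on $A^8_{(j)}(Z)$ for $j\le4$, and left the cases $j=6,8$ open. Fano varieties of lines were treated by Fu \cite{Fu} and Laterveer \cite{L2}. For maps of infinite order, the results of Li--Yu--Zhang \cite{LYZ}, Chen--Li--Zhang--Zhang \cite{CLZZ} and Chen--Li \cite{CL} concern birational maps with $\lambda=\pm1$.

This paper deals with non-real multipliers. The map $f$ need not be regular, of finite order, or even birational. We write $\rho(X)$ for the Picard rank, $\xi=\exp(2\pi i/3)$ and $K=\QQ(\xi)$. The main result is the following.

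\begin{theorem}\label{main}
Let $X$ be a projective hyperk\"ahler variety of $K3^{[n]}$-type, $n\ge2$, and let $f$ be a dominant rational self-map of $X$ with non-real multiplier $\lambda$. Then $f$ satisfies Bloch's conjecture in each of the following cases:
\begin{enumerate}
\item[(a)] $\lambda$ is a root of unity of order divisible by $3$;
\item[(b)] $\lambda\in K$, and either $\rho(X)\ge2$ or $n\in\{2,4\}$;
\item[(c)] $\rho(X)\ge4$;
\item[(d)] $f$ is birational, and $X$ is a moduli space of stable (possibly twisted) sheaves on a K3 surface, for instance a Hilbert scheme of points.
\end{enumerate}
\end{theorem}

Cases (c) and (d) use the algebraicity of the Kuga--Satake correspondence for K3 surfaces, which is the main theorem of the recent preprint \cite{OAI}. Cases (a) and (b) do not.

The second result is about arbitrary correspondences. Let $T(X)\subset H^2(X,\QQ)$ be the transcendental Hodge structure. Its endomorphism algebra $E(X)$ is a totally real or a CM field \cite{Za}, which we embed in $\C$ through its action on $\omega$.

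\begin{theorem}\label{main2}
Let $X$ be a projective hyperk\"ahler variety of $K3^{[n]}$-type, $n\ge2$. Assume one of the following:
\begin{enumerate}
\item[(i)] $K\subset E(X)$, $[E(X):\QQ]\notin\{10,22\}$, and either $\rho(X)\ge2$ or $n\in\{2,4\}$;
\item[(ii)] $E(X)$ is a CM field and $\rho(X)\ge4$.
\end{enumerate}
Then a correspondence $\Gamma\in A^{2n}(X\times X)$ acts nilpotently on $A^{2n}_{hom}(X)$ if and only if $\Gamma^*=0$ on $H^{i,0}(X)$ for all $i>0$.
\end{theorem}

Again, only (ii) uses \cite{OAI}. For the eightfolds of \cite{CCL} our decomposition can be taken to be theirs, and we obtain the complete form of \cite[Theorem 1.1]{CCL}.

\begin{corollary}\label{corZ}
Let $Z$ be the LLSvS eightfold of a cyclic cubic fourfold containing no plane, with the decomposition of $A^8(Z)$ constructed in \cite{CCL}. Then
\[ g_*=\ide\ \text{ on }A^8_{(j)}(Z)\ \ (j=0,6),\qquad \ide+g_*+g_*^2=0\ \text{ on }A^8_{(j)}(Z)\ \ (j=2,4,8). \]
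\end{corollary}

In Section \ref{sec:dec} we express the birational motive of $X$ as a sum of symmetric powers of a single motive $t$. This point of view is due to Vial \cite{Vi}, following Marian--Zhao \cite{MZ}. To obtain it, we use Markman's isogenies \cite{M3} to relate $X$ to a cyclic cubic fourfold or to a K3 surface of low degree. The map $f$ does not survive these isogenies, but the field $\QQ(\lambda)$ does. It splits $t$ into eigenmotives, and we show that the product of two distinct eigenmotives carries no $0$-cycles. This removes the unwanted eigenvalues from the symmetric powers. It also implies that an eigenmotive has no non-zero homologically trivial endomorphism, which is why Theorem \ref{main} holds exactly and not just up to nilpotence. The main results are proved in Section \ref{sec:proofs}, and Section \ref{sec:cons} contains some applications.

We do not prove the conjecture for all non-real multipliers. The remaining cases have Picard rank $1$ or $3$; see Remark \ref{left}.

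\begin{convention}
We work over $\C$. Chow groups and cohomology have rational coefficients, which are extended to $\overline\QQ$ when we take eigenspaces. Chow motives are covariant, $\LLL$ is the Lefschetz motive, and $\langle M\rangle$ is the category generated by $M$ and $\LLL^{\pm1}$ under sums, tensor products and direct summands. Symmetric and exterior powers of motives are defined by permuting factors, without signs. We write $\Nm$ for the norm of $K/\QQ$.
\end{convention}

\section{Preliminaries}

\subsection{Finite-dimensional and birational motives}

Motives of curves and of abelian varieties are finite-dimensional in the sense of Kimura. If $M$ is finite-dimensional, so is every object of $\langle M\rangle$.

\begin{theorem}[Kimura \cite{Kim}, see also \cite{An}]\label{nilp}
If $M$ is finite-dimensional, its homologically trivial endomorphisms form a nilpotent ideal. In particular, idempotents lift from homological to rational equivalence, and an endomorphism which is invertible on cohomology is invertible.
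\end{theorem}

The tensor category $\MM^\circ$ of \emph{birational motives} \cite{KS} is obtained from effective Chow motives by killing the morphisms which factor through $\LLL\otimes M$, with $M$ effective, and splitting idempotents. We write $h^\circ(X)$ for the image of $h(X)$. One has
\[ \Hom(h^\circ(X),h^\circ(X'))=A_0(X'_{\C(X)}). \]
Dominant rational maps therefore act functorially in $\MM^\circ$, and commute with diagonal embeddings. Holomorphic forms and $0$-cycles define functors on $\MM^\circ$, and the functor $A_0$ is faithful by Bloch--Srinivas \cite{BS}. Thus, for an effective motive $M$,
\begin{equation}\label{bir}
A_0(M)=0\iff M=0\text{ in }\MM^\circ\iff M\cong\LLL\otimes M'\text{ with $M'$ effective}.
\end{equation}

\subsection{Eisenstein Hodge structures}\label{ss:eis}

When $K$ acts on a Hodge structure or a motive, subscripts $+$ and $-$ denote the eigenspaces for the inclusion $K\subset\C$ and for its conjugate. An \emph{Eisenstein Hodge structure} of rank $r$ is a rational Hodge structure $H$ of K3 type with an action of $K$, such that $H^{2,0}\subset H_+$, polarized by the trace of a $K$-hermitian form of signature $(1,r-1)$. If $K\subset E(X)$, then $T(X)$ is an example.

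A hermitian space over $K$ is determined by its signature and its determinant in $\QQ^*/\Nm K^*$, and also by its trace form \cite[Chapter 10]{Sch}. By adding to $H$ negative definite hermitian lines of type $(1,1)$, which we call \emph{trivial summands}, we can reach any larger rank and any determinant of the correct sign.

The Eisenstein Hodge structures on a given hermitian space $V$ are parametrized by the ball of positive lines in $V_+$. The real unitary group acts transitively on this ball, and its rational points are dense in it by the Cayley transform. This gives the next lemma.

\begin{lemma}\label{move}
Every Eisenstein Hodge structure on $V$ is isometric to one whose period lies in any prescribed non-empty open subset of the ball. The same holds for Hodge structures of K3 type on a rational quadratic space of signature $(2,m)$.
\end{lemma}

Let $C$ be the elliptic curve with $j$-invariant $0$, with $K$ acting so that $H^{1,0}(C)=H^1(C)_+$. Van Geemen's \emph{half twist} \cite{vG} attaches to $H$ an abelian variety $B_H$ with an action of $K$, defined up to isogeny by $H^1(B_H)=H$ and $H^{1,0}(B_H)=H^{2,0}\oplus H^{1,1}_-$. Write $h_1(B_H)=w_+\oplus w_-$ and $h_1(C)=\epsilon_+\oplus\epsilon_-$. We set
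\[ t(H):=h_1(B_H)\otimes_Kh_1(C)=(w_+\otimes\epsilon_+)\oplus(w_-\otimes\epsilon_-). \]
This is a finite-dimensional effective motive with rational coefficients, with cohomology $H$, and $t(H)^\vee\cong t(H)\otimes\LLL^{-2}$. It is functorial for $K$-linear morphisms of Hodge structures, \emph{whether or not they preserve the polarizations}. Trivial summands of $H$ contribute copies of $\LLL$. Since $\epsilon_+\otimes\epsilon_-\cong\LLL$, we have
\begin{equation}\label{pm}
t(H)_+\otimes t(H)_-=0\quad\text{in }\MM^\circ.
\end{equation}
For the same reason, any motive $h_1(B)\otimes_Kh_1(C)$ with cohomology $H$ has $H^1(B)\cong H^1(B_H)$, and so is isomorphic to $t(H)$.

\subsection{Isogenies}

Let $\wt\Lambda$ be the even unimodular lattice of signature $(4,20)$. For $X$ of $K3^{[n]}$-type we have $H^2(X,\ZZ)=v_X^\perp\subset\wt\Lambda$, with $v_X$ primitive of square $2n-2$. The action of a birational automorphism extends to $\wt\Lambda$ and sends $v_X$ to $\pm v_X$ \cite[Section 9]{M1}. We write $N(X)$ for the orthogonal complement of $T(X)$ in $\wt\Lambda$.

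\begin{proposition}\label{isog}
Let $X,X'$ be projective of $K3^{[n]}$-type. If $H^2(X,\QQ)$ and $H^2(X',\QQ)$ are Hodge isometric, then $h(X)\in\langle h(X')\rangle$.
\end{proposition}

\begin{proof}
Markman \cite{M3} joins $X$ to $X'$ by a chain of projective varieties of $K3^{[n]}$-type. Consecutive members are birational, or are related by one of his twisted hyperholomorphic bundles. These bundles are kernels of twisted derived equivalences \cite{KK}; see also \cite{MSY}. Birational members have isomorphic motives \cite{Rie}. The Mukai vectors of a twisted kernel and of its inverse compose to the diagonal, by Grothendieck--Riemann--Roch as in \cite[Section 2]{H2}. So each motive in the chain is a summand of a sum of Tate twists of the next.
\end{proof}

\subsection{Markman's sheaf}

On the square of a moduli space of sheaves on a K3 surface there is a relative $\mathcal Ext^1$ sheaf of rank $2n-2$. Markman deforms it to a twisted sheaf on $X\times X$, for every manifold $X$ of $K3^{[n]}$-type. Let $\mathcal A_X$ be its sheaf of endomorphisms. It is an untwisted reflexive sheaf, locally free off the diagonal.

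\begin{theorem}[Markman, Mehrotra, Verbitsky \cite{M2}, \cite{MM}, \cite{MMV}]\label{mmv}\leavevmode
\begin{enumerate}
\item[(i)] The isomorphism class of the coherent sheaf $\mathcal A_X$ is independent of all choices. In particular it is preserved by isomorphisms of manifolds of $K3^{[n]}$-type.
\item[(ii)] For a deformation $\mathcal X\to\mathbb D$ of $X$ over a small disc, there is a reflexive sheaf on $\mathcal X\times_{\mathbb D}\mathcal X$ which, off the diagonal, is locally free and restricts to $\mathcal A_{X_s}$ on each fibre.
\item[(iii)] The component of $c_2(\mathcal A_X)$ in $H^2(X)\otimes H^2(X)$ is a non-zero multiple of the dual of the Beauville--Bogomolov form.
\end{enumerate}
\end{theorem}

We use this sheaf to produce an operator which commutes with all birational automorphisms. It replaces the averaging that is available for maps of finite order.

\begin{proposition}\label{theta}
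Let $X$ be projective of $K3^{[n]}$-type, $n\ge2$. There is $\Theta\in A^{2n}(X\times X)$ such that $\Theta^*$ is the identity on $H^2(X)$ and zero on $H^i(X)$ for $i>2$, and such that $\Theta_*$ commutes on $A^{2n}_{hom}(X)$ with every birational automorphism of $X$.
\end{proposition}

\begin{proof}
Let $L=c_2(\mathcal A_X)\in A^2(X\times X)$, let $\tau\in A^{2n-2}(X)$ be the component of the Todd class in that codimension, and fix $x_0\in X$. Put
\[ \Theta=\bigl(L-pr_1^*(L|_{X\times x_0})\bigr)\cdot pr_2^*\tau. \]
Then $\Theta^*$ vanishes in degrees $>2$, and $\Theta_*z=L_*(z)\cdot\tau$ for every $0$-cycle $z$. Let $q$ be the Beauville--Bogomolov form. The Riemann--Roch polynomial $\binom{q/2+n+1}{n}$ has a non-zero linear term, so $\int_X\alpha^2\tau$ is a non-zero multiple of $q(\alpha)$. By Theorem \ref{mmv}(iii), $\Theta^*$ is a non-zero scalar on $H^2(X)$. We rescale $\Theta$ to make this scalar $1$.

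Let $f$ be birational. We claim that $(f\times f)^*L=L$ on $U\times U$, for some dense open $U\subset X$. By \cite[Theorem 2.5]{H1} there are deformations $\mathcal X,\mathcal X'$ of $X$ over a disc with coordinate $s$, and a bimeromorphic map $\phi\colon\mathcal X\dashrightarrow\mathcal X'$ which induces $f$ for $s=0$ and is an isomorphism for $s\ne0$. Let $\mathcal B$ be the sheaf of Theorem \ref{mmv}(ii) for $\mathcal X$. Let $\mathcal B'$ be the reflexive pull-back by $\phi\times\phi$ of the sheaf for $\mathcal X'$.

The restrictions of $\mathcal B$ and $\mathcal B'$ to a general fibre are reflexive, and so isomorphic by Theorem \ref{mmv}(i). By generic base change for $\mathcal Hom(\mathcal B,\mathcal B')$, such an isomorphism extends to a map $\mathcal B\to\mathcal B'$ over the disc. This map is injective. After shrinking the disc, its cokernel $\mathcal Q$ is killed by a power of $s$. The kernel and cokernel of $s$ on $\mathcal Q$ then have the same class in $K_0(X\times X)$, and hence so do $\mathcal B|_{s=0}$ and $\mathcal B'|_{s=0}$. All sheaves and maps on the central fibre are algebraic by GAGA. On $U\times U$ minus the diagonal, these two sheaves are $\mathcal A_X$ and $(f\times f)^*\mathcal A_X$. The diagonal has codimension $>2$, so the claim follows.

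Rie\ss\ \cite{Rie} attaches to $f$ a correspondence $\Gamma$, a limit of graphs of isomorphisms. Its inverse is ${}^t\Gamma$, and it acts on $A^*(X)$ as a ring automorphism fixing the Chern classes. It is the sum of the closure of the graph of $f$ and of components dominating neither factor, so $\Gamma_*=f_*$ on $0$-cycles. By the claim, $\Gamma\circ L\circ{}^t\Gamma-L$ is supported on $(D\times X)\cup(X\times D)$ for a divisor $D$. A codimension $2$ cycle with this support kills $A^{2n}_{hom}(X)$, because the Albanese variety of $X$ is trivial. So for $z\in A^{2n}_{hom}(X)$,
\[ L_*(f_*z)\cdot\tau=\Gamma_*(L_*z)\cdot\Gamma_*\tau=f_*\bigl(L_*(z)\cdot\tau\bigr).\qedhere \]
\end{proof}

\section{Decomposition of $A^{2n}(X)$}\label{sec:dec}

In this section $X$ is projective of $K3^{[n]}$-type, $T=T(X)$, and $E=E(X)$ is a CM field. Then $\dim T$ is even, so $\rho(X)$ is odd.

\begin{definition}\label{adm}
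Let $E'\subset E$ be a CM subfield. The pair $(X,E')$ is \emph{admissible} if there is an effective motive $t$ with cohomology $T$ such that:
\begin{enumerate}
\item[(A1)] $t$ is finite-dimensional, $t^\vee\cong t\otimes\LLL^{-2}$, and every element of $E$ is induced by an endomorphism of $t$;
\item[(A2)] $h(X)\in\langle t\rangle$;
\item[(A3)] $t_\sigma\otimes t_{\sigma'}=0$ in $\MM^\circ$ for any two distinct embeddings $\sigma,\sigma'\colon E'\to\overline\QQ$.
\end{enumerate}
Here $t=\bigoplus t_\sigma$ is any lift of the eigenspace decomposition of $T$. By Theorem \ref{nilp}, such a lift exists and its summands are unique up to isomorphism.
\end{definition}

Admissibility passes to CM subfields of $E'$. The motive $t_\sigma\otimes t_{\sigma'}$ is a summand of $\wedge^2t$. So (A3) holds for $E'=E$ if $\wedge^2t=0$ in $\MM^\circ$, which is the vanishing conjectured by Voisin \cite{V1} for K3 surfaces.

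\begin{lemma}\label{full}
Let $(X,E')$ be admissible.
\begin{enumerate}
\item[(i)] Every morphism of Hodge structures between the cohomologies of two objects of $\langle t\rangle$ lifts to a morphism of motives. Isomorphisms and direct sum decompositions lift as well.
\item[(ii)] For each embedding $\sigma$ of $E'$, a homologically trivial endomorphism of $t_\sigma$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The Hodge group of $T$ is the full unitary group of $T$ over $E$ \cite{Za}. Over $\C$ it is a product of general linear groups, acting on $T$ by the standard representations and their duals. Its tensor invariants are therefore generated by those of $T\otimes T^\vee$, that is, by $E$. They are algebraic by (A1). The second assertion follows from Theorem \ref{nilp}.

(ii) By (i) we have $t_\sigma^\vee\cong t_{\bar\sigma}\otimes\LLL^{-2}$. As $\bar\sigma\ne\sigma$, (A3) and (\ref{bir}) give $t_\sigma\otimes t_{\bar\sigma}\cong\LLL\otimes M$, where $M=(V,p)$ is effective and has cohomology only in degree $2$. Hence
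\[ \End(t_\sigma)=\Hom(t_\sigma\otimes t_{\bar\sigma},\LLL^2)=\Hom(M,\LLL)=p^*A^1(V). \]
The projector $p$ kills $H^1(V)$, and so it kills $A^1_{hom}(V)$. Thus $p^*A^1(V)$ injects into cohomology.
\end{proof}

Call a morphism $\ell\colon h(X)\to t$ a \emph{projection} if it induces the inclusion $T\subset H^2(X)$. Projections exist by Lemma \ref{full}(i). Let $\delta_k\colon X\to X^k$ be the small diagonal, and put
\[ \ell_k=\ell^{\otimes k}\circ\delta_k\colon\ h(X)\to\sym^kt. \]
Thus $\ell_0$ is the degree map, and $\ell_k$ sends a point $x$ to the $k$-th external power of $\ell(x)$.

\begin{proposition}\label{split}
Let $(X,E')$ be admissible. For every projection $\ell$, the map
\[ (\ell_0,\ldots,\ell_n)\colon\ h^\circ(X)\to\bigoplus_{k=0}^n\sym^kt \]
is an isomorphism in $\MM^\circ$. The resulting decomposition of $A^{2n}(X)$, with pieces $A^{2n}_{(2k)}(X)\cong A_0(\sym^kt)$, is induced by a Chow--K\"unneth decomposition. All its pieces are non-zero.
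\end{proposition}

\begin{proof}
On cohomology, the map is the cup product $\bigoplus_{k\le n}\sym^kT\to H^*(X)$, which is injective by Verbitsky's theorem. By Lemma \ref{full}(i) it is the first projection of a decomposition
\[ h(X)\cong\bigoplus_{k\le n}\sym^kt\ \oplus\ \bigoplus_kM_k, \]
where $M_k$ has cohomology only in degree $2k$. This gives a Chow--K\"unneth decomposition, and it remains to show that $M_k=0$ in $\MM^\circ$.

The Hodge group acts on $H^{2k}(X)$ through the Looijenga--Lunts--Verbitsky representation of $SO(H^2(X))$, which is a deformation invariant. Over $\C$ we may identify this representation with the one for a Hilbert scheme $S^{[n]}$. As $\dim T\le22$, we may do so in such a way that $T_\C\subset H^2(S,\C)$. By the G\"ottsche--Soergel formula (see \cite[Section 3]{GKLR}), the $SO(H^2(S))$-module $H^{2k}(S^{[n]})$ is a sum of summands of modules $H^2(S)^{\otimes j}$ with $j<k$, and of one copy of $\sym^kH^2(S)$ if $k\le n$.

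It follows that $H^{2k}(M_k)$ is a summand of a sum of Hodge structures $T^{\otimes j}(j-k)$ with $j<k$. By Lemma \ref{full}(i), $M_k$ is a summand of a sum of motives $t^{\otimes j}\otimes\LLL^{k-j}$, and so it vanishes in $\MM^\circ$. Finally, $\sym^kt$ carries the form $\omega^k$, so $A_0(\sym^kt)\ne0$ by (\ref{bir}).
\end{proof}

The rest of this section provides admissible pairs.

\subsection{Cyclic cubics}

Let $Y\subset\PP^5$ be a smooth cyclic cubic fourfold, with equation $x_5^3=G(x_0,\ldots,x_4)$. The Mukai lattice $\wt\Lambda$ of its Kuznetsov component contains a distinguished copy of $A_2$. The orthogonal complement $\Lambda_0$ of $A_2$ is $H^4_{prim}(Y,\ZZ)(1)$, with the sign of the form reversed. The covering group $\mu_3$ makes $H_Y=\Lambda_0\otimes\QQ$ an Eisenstein Hodge structure of rank $11$. We use two results of Allcock--Carlson--Toledo \cite{ACT}.
\begin{itemize}
\item The $\ZZ[\xi]$-lattice $\Lambda_0$ has an orthogonal summand with a basis $e,e'$ of isotropic vectors such that $(e,e')=1$.
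\item The periods of smooth cyclic cubics fill the complement in the ball of a locally finite union of hyperplanes, each orthogonal to a vector of $\Lambda_0$ of square $-2$.
\end{itemize}

The next lemma is the motivic form of a result of van Geemen--Izadi \cite{vGI}; compare \cite{L1}.

\begin{lemma}\label{cubic}
We have $h(Y)\cong h(\PP^4)\oplus(\LLL\otimes t(H_Y))$, compatibly with the action of $\mu_3$.
\end{lemma}

\begin{proof}
The invariant part of $h(Y)$ is $h(\PP^4)$. Let $M$ be its complement. Let $V$ be the cubic threefold $G=0$, and $W$ the cubic fivefold $G=y_1^3+y_2^3$. The construction of Shioda--Katsura \cite{SK} presents the blow-up of $W$ along $V$ and three points as the quotient by $\mu_3$ of a blow-up of $Y\times C$. So the motive
\[ M'=(M\otimes h_1(C))^{\mu_3}=(M_+\otimes\epsilon_-)\oplus(M_-\otimes\epsilon_+) \]
is a summand of a sum of Tate twists of $h(W)$ and $h(V)$. Each of these is a sum of Tate motives and a twist of $h_1$ of an abelian variety \cite[Chapter 7]{H3}. As $M'$ has weight $5$, we get $M'\cong\LLL^2\otimes h_1(B)$ for an abelian variety $B$ with an action of $K$. Tensoring the two eigenmotives by $\epsilon_+$ and $\epsilon_-$ respectively gives $M\cong\LLL\otimes(h_1(B)\otimes_Kh_1(C))$.
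\end{proof}

\begin{proposition}\label{eis}
Assume that $K\subset E$. Assume also that $\rho(X)\ge2$, or that $A_2$ contains a primitive vector of square $2n-2$. Then $(X,K)$ is admissible, with $t=t(T)$.
\end{proposition}

\begin{proof}
Conditions (A1) and (A3) were checked in Subsection \ref{ss:eis}. For (A2), it is enough to find a smooth cyclic cubic $Y$ such that $H_Y$ is isometric to the sum of $T$ and trivial summands, and a primitive Hodge class $v$ of square $2n-2$ in its Mukai lattice.

Indeed, for a generic stability condition, the moduli space $M$ of stable objects of class $v$ in the Kuznetsov component is projective of $K3^{[n]}$-type, and $H^2(M,\ZZ)\cong v^\perp$ \cite[Theorem 29.2]{BLMNPS}. By Witt's theorem, the isometry $T\cong T(M)$ extends to a Hodge isometry $H^2(X,\QQ)\cong H^2(M,\QQ)$. We have $h(M)\in\langle h(Y)\rangle$ by \cite[Theorem 1.1]{FLV2}. Proposition \ref{isog} and Lemma \ref{cubic} then give (A2).

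Suppose first that $\rho(X)=1$, so that $T$ has rank $11$. The quadratic space $N(X)_\QQ$ is positive definite and binary. Its determinant is that of $T$, namely $3$ modulo squares. It represents $2n-2$, as does $A_2$, so $N(X)_\QQ\cong A_2\otimes\QQ$. Hence $T\cong\Lambda_0\otimes\QQ$ as quadratic spaces, and therefore as hermitian spaces. Lemma \ref{move} provides $Y$, and we take $v\in A_2$.

Suppose now that $\rho(X)\ge2$. Add trivial summands to $T$ to obtain $T'$ of rank $10$. The group $\QQ_{>0}/\Nm K^*$ is represented by the squarefree products of primes congruent to $2$ modulo $3$. So there is such a product $d$ with $T'\oplus\langle-d\rangle\cong\Lambda_0\otimes\QQ$ as hermitian spaces. Consider the equation
\begin{equation}\label{norm}
\Nm(a)-d\Nm(z)=n-1,\qquad a,z\in\ZZ[\xi].
\end{equation}
Over $\ZZ_p$, the form $\Nm$ represents everything if $p\equiv1\bmod3$, the elements of even valuation if $p\equiv2\bmod3$, and the sets $3^j(1+3\ZZ_3)$ if $p=3$. It follows that the left-hand side of (\ref{norm}) represents every $p$-adic integer. It is an indefinite quaternary form, so (\ref{norm}) has infinitely many solutions \cite[Chapter 9, Theorem 1.5]{Cas}. Choose one with $c:=d\Nm(z)>1$.

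Regard $a$ as a vector of $A_2$ of square $2\Nm(a)$, and put $b=e-ce'$ and $v=a+b$. Then $v^2=2n-2$, and $v$ is primitive because $(v,e')=1$. The vector $b$ has hermitian norm $-c$, so its hermitian complement $b^\perp$ is isometric to $T'$. It is primitive over $\ZZ[\xi]$ and $c>1$, so the line $Kb$ contains no vector of $\Lambda_0$ of square $-2$. The periods of smooth cyclic cubics therefore meet the ball of $b^\perp$ in a non-empty open set. Lemma \ref{move}, applied to $b^\perp$, provides $Y$.
\end{proof}

\subsection{Larger fields}

To separate embeddings of $E$ which agree on $K$, we use a second geometric model. Here it matters that $t(H)$ does not depend on the polarization.

\begin{lemma}\label{dm}
Let $H$ be an Eisenstein Hodge structure of rank $10$ and determinant $-1$. Then $\wedge^2t(H)=0$ in $\MM^\circ$.
\end{lemma}

\begin{proof}
Let $p(s)$ be a polynomial of degree $12$ with simple roots, and $D$ the curve $z^6=p(s)$. Write $C$ as $y_0^2=x_0^3+1$. The substitution $x=z^2x_0$, $y=z^3y_0$ identifies $(D\times C)/\mu_6$ birationally with the elliptic K3 surface
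\[ S\colon\ y^2=x^3+p(s). \]
Let $H_S\subset H^2(S)$ be the orthogonal complement of the fibre and the zero section. Then $H_S=(H^1(D)\otimes H^1(C))^{\mu_6}$ is an Eisenstein Hodge structure of rank $10$, and its motives $w_\pm$ are eigenmotives of $h_1(D)$. It contains a unimodular $\ZZ[\xi]$-stable lattice, so its determinant is $-1$ times a power of $3$, and $3$ is a norm. The period map of this family is a local isomorphism to the ball \cite[Section 3]{DM}. By Lemma \ref{move} we may thus assume that $H=H_S$.

Now consider $D\times D\times C$, with the functions $x=(zz')^2x_0$ and $y=(zz')^3y_0$. They satisfy
\[ y^2=x^3+p(s)p(s'). \]
The group $\mu_6^2\rtimes\mathfrak S_2$ acts on $D\times D\times C$ fixing $x$ and $y$, with $\mathfrak S_2$ exchanging the copies of $D$. On $\sym^2\PP^1=\PP^2$, the product $p(s)p(s')$ becomes a product $R$ of $12$ linear forms, no three of which have a common zero. The quotient is therefore birational to the hypersurface
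\[ Q=\{y^2=x^3+R\}\subset\PP(1,1,1,4,6) \]
of degree $12$. We have $-K_Q=\mathcal O(1)$. The singularities of $Q$ are $66$ points of type $y^2=x^3+uv$ and one point of type $\frac12(1,1,1)$, all of them terminal. So $Q$ is rationally connected \cite{Zh}, and every invariant $0$-cycle of degree zero on $D\times D\times C$ vanishes.

The motive $\sym^2w_\pm\otimes\epsilon_\pm$ is a summand of the invariant part of $h_1(D)^{\otimes2}\otimes h_1(C)$. By (\ref{bir}) it vanishes in $\MM^\circ$. Since $\epsilon_\pm$ is odd of rank one, we have $\sym^2\epsilon_\pm=0$, and hence
\[ \wedge^2(w_\pm\otimes\epsilon_\pm)=\sym^2w_\pm\otimes\epsilon_\pm^{\otimes2}=0\quad\text{in }\MM^\circ. \]
Together with (\ref{pm}), this proves the lemma.
\end{proof}

\begin{proposition}\label{large}
In the situation of Proposition \ref{eis}, assume that $[E:\QQ]\notin\{10,22\}$. Then $(X,E)$ is admissible.
\end{proposition}

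\begin{proof}
We may assume that $E\ne K$. Then $T$ has rank at most $10$, and it suffices to show that $\wedge^2t(T)=0$ in $\MM^\circ$. If the rank is at most $9$, we add trivial summands and apply Lemma \ref{dm}.

Suppose that the rank is $10$. Then $\dim_ET$ is $1$ or $5$. Let $E_0$ be the real subfield of $E$, so that $E=E_0(\sqrt{-3})$. For totally positive $a\in E_0$, the form $(ax,y)$ is another polarization of $T$. As $\dim_ET$ is odd, this change multiplies the hermitian determinant $\det T$ by $N_{E_0/\QQ}(a)$, modulo $\Nm K^*$. We choose $a$ so that the determinant becomes $-1$.

Let $\Sigma$ be the set of primes $p$ at which the Hilbert symbol $(-3,-\det T)_p$ is $-1$. It has even cardinality, since $-\det T>0$. Above each $p\in\Sigma$ there is a place of $E_0$ which does not split in $E$. Otherwise the hermitian space $T\otimes\QQ_p$ would be a sum of two isotropic submodules, and its determinant would be $(-1)^5$. Pick one such place above each $p\in\Sigma$. By \cite[71:19]{OM} there is $a\in E_0^*$ such that $(-3,a)$ equals $-1$ exactly at the chosen places. Then $a$ is totally positive, and $(-3,N_{E_0/\QQ}(a))_p=-1$ exactly for $p\in\Sigma$. With the polarization $(ax,y)$, Lemma \ref{dm} applies to $T$.
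\end{proof}

\subsection{K3 surfaces}

Let $S$ be a projective K3 surface and $A$ its Kuga--Satake variety, so that $H^1(A)$ is the even Clifford algebra of $T(S)$. Fix a non-isotropic $v_0\in T(S)$.

\begin{theorem}[\cite{OAI}]\label{ks}
The embedding $T(S)\to\End(H^1(A))(-1)\cong H^1(A)^{\otimes2}$ which sends $v$ to the map $x\mapsto vxv_0$ is induced by an algebraic cycle.
\end{theorem}

We combine this with a standard spreading argument, which goes back to Voisin \cite{V3}.

\begin{lemma}\label{k3}
If $T$ embeds isometrically in the rational primitive cohomology of a K3 surface of degree $8$, as a quadratic space, then $(X,E)$ is admissible.
\end{lemma}

\begin{proof}
By Lemma \ref{move}, $T$ is Hodge isometric to $T(S)$ for a smooth intersection $S$ of three quadrics in $\PP^5$. Let $t$ be the transcendental motive of $S$, which satisfies $t^\vee\cong t\otimes\LLL^{-2}$. Witt's theorem, Proposition \ref{isog} applied to $S^{[n]}$, and \cite{dCM} give (A2).

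Surfaces and abelian varieties satisfy the standard conjectures. So a morphism between their homological motives which is injective on cohomology splits. For the geometric generic member $S'$ of the family, Theorem \ref{ks} therefore gives a correspondence which is homologous to $\Delta_{S'}$ and factors through a sum of Tate motives and motives of abelian varieties. The average of its Galois conjugates has the same two properties, and is defined over the function field of the base. By the Franchetta property for squares of K3 surfaces of genus $5$ \cite{FLV1}, the average equals $\Delta_{S'}$. So $h(S')$ is finite-dimensional, that is, $\wedge^{25}h(S')=0$. This identity specializes to $S$.

Composing two Kuga--Satake operators gives an algebraic map $T\otimes T\to H^1(A)^{\otimes2}(-1)$. Up to a scalar, it sends $v\otimes v'$ to left multiplication by $vv'$, so it is injective on $\wedge^2T$. By Theorem \ref{nilp}, $\wedge^2t$ is a summand of $\LLL\otimes h_1(A)^{\otimes2}$, which gives (A3). The Lefschetz $(1,1)$ theorem now shows that the Hodge classes in $\wedge^2T$ are algebraic. They are the purely imaginary elements of $E$, and these generate $E$. This completes (A1).
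\end{proof}

\begin{proposition}\label{k3adm}
The pair $(X,E)$ is admissible if $\rho(X)\ge4$. It is also admissible if $X$ is a moduli space of twisted sheaves on a K3 surface $S$ and has a birational automorphism $f$ with non-real multiplier.
\end{proposition}

\begin{proof}
If $\rho(X)\ge4$ then $\dim T\le18$. By Hasse--Minkowski, $T$ embeds in any rational quadratic space of signature $(2,19)$, and Lemma \ref{k3} applies.

In the second case we may assume that $\dim T=20$. We have $T\cong T(S)$ and $N(X)_\QQ\cong U_\QQ\oplus\NS(S)_\QQ$, where $U$ is the hyperbolic plane. It suffices to show that the binary form $\NS(S)_\QQ$ represents $8$, or equivalently $2$.

The multiplier is a root of unity, of order $m$ say. The characteristic polynomial of $f^*$ on $T$ is $P=\Phi_m^{20/\varphi(m)}$, and the determinant of the quadratic space $T$ is $P(1)P(-1)$ modulo squares. This is a square for $m\in\{3,4,6,8,11,12,22,33,44,66\}$. In these cases $\NS(S)_\QQ$ is hyperbolic and we are done.

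The remaining values are $m\in\{5,10,25,50\}$, for which $\NS(S)_\QQ$ has determinant $-5$. It is isotropic at infinity and at the primes $p\equiv\pm1\bmod5$. Let $p\equiv\pm2\bmod5$. The irreducible factors of $\Phi_m$ modulo $p$ have degree at least $4$. Those of the characteristic polynomial of $f^*$ on $N(X)$ have degree at most $3$, because $v_X$ is an eigenvector. So $N(X)\otimes\ZZ_p$ is an orthogonal summand of $\wt\Lambda\otimes\ZZ_p$. It is thus the sum of $U$ and an even unimodular binary lattice, and the latter represents $2$. We have shown that $\NS(S)_\QQ$ represents $2$ at every place other than $5$. By Hilbert reciprocity and Hasse--Minkowski, it does so over $\QQ$.
\end{proof}

\section{Proofs of main results}\label{sec:proofs}

We first treat an arbitrary admissible pair.

\begin{proposition}\label{key}
Let $f$ be a dominant rational self-map of $X$ with non-real multiplier $\lambda$, and assume that $(X,\QQ(\lambda))$ is admissible.
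\begin{enumerate}
\item[(i)] There are a projection $\ell$ and $u\in\End(t)$ such that $\ell\circ f=u\circ\ell$ in $\MM^\circ$.
\item[(ii)] For any such $\ell$, the map $f$ satisfies Bloch's conjecture with respect to the decomposition defined by $\ell$.
\end{enumerate}
\end{proposition}

\begin{proof}
The correspondence $f^*$ acts on $T$ as $\lambda\in E$. Since $f$ commutes with diagonals, every projection $\ell$ satisfies
\begin{equation}\label{coalg}
\ell_k\circ f=(\ell\circ f)^{\otimes k}\circ\delta_k\quad\text{in }\MM^\circ.
\end{equation}

(i) Start with any projection $\ell$. Let $\bar h\subset h^\circ(X)$ be the kernel of the degree map. It is preserved by $f$, and Proposition \ref{split} identifies it with $\bigoplus_{k=1}^n\sym^kt$. The homologically trivial endomorphisms of this sum map onto a nilpotent ideal $\mathcal N\subset\End(\bar h)$. Let $\pi_1$ be the projector onto $t$. We claim that some element of $\End(\bar h)$ commutes with $f$ and is congruent to $\pi_1$ modulo $\mathcal N$.

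If $f$ is birational, the correspondence $\Theta$ of Proposition \ref{theta} is such an element. Suppose that $f$ has degree $d>1$. Integrating $f^*(\omega\bar\omega)^n$ gives $(\lambda\bar\lambda)^n=d$. As $E$ is a CM field, all conjugates of $\lambda$ have modulus $d^{1/2n}$. Let $u_0\in\End(t)$ lift $\lambda$. By (\ref{coalg}),
\[ f\equiv\bigoplus_k\sym^k(u_0)\mod\mathcal N. \]
The eigenvalues of $\sym^k(u_0)$ on cohomology have modulus $d^{k/2n}$, so they are different for different $k$. A suitable polynomial in $f$ is therefore congruent to $\pi_1$, and the claim is proved.

As $\mathcal N$ is nilpotent, a polynomial in this element is an idempotent $\pi$ which commutes with $f$ and is congruent to $\pi_1$. Then $\ell$ maps the image of $\pi$ isomorphically onto $t$. So there is $u\in\End(t)$ with $\ell\pi f=u\ell\pi$ on $\bar h$. Fix $x_0\in X$ and put $\ell'=\ell\circ\pi\circ(\ide-x_0\cdot\deg)$. Since $\pi\equiv\pi_1$, this morphism of $\MM^\circ$ is represented by a projection. We have
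\[ \ell'\circ f-u\circ\ell'=z\cdot\deg\qquad\text{for some }z\in A_0(t). \]
The action on $\omega$ shows that $u$ lifts $\lambda$. As $\lambda\ne1$, the endomorphism $1-u$ is invertible by Theorem \ref{nilp}. The projection $\ell'-(1-u)^{-1}z\cdot\deg$ has the required property.

(ii) By (\ref{coalg}), the isomorphism of Proposition \ref{split} turns $f$ into $\bigoplus_k\sym^k(u)$. In particular $f_*$ preserves the decomposition.

The endomorphism $u$ lifts $\lambda$, so it is killed by a power of the minimal polynomial of $\lambda$. Let $t=\bigoplus t_\sigma$ be its decomposition into generalized eigenmotives, indexed by the embeddings of $\QQ(\lambda)$. The endomorphism $u-\sigma(\lambda)$ of $t_\sigma$ is homologically trivial, hence zero by Lemma \ref{full}(ii). By (A3),
\[ \sym^kt=\bigoplus_\sigma\sym^kt_\sigma\quad\text{in }\MM^\circ\qquad(k\ge1), \]
and $\sym^k(u)$ is the scalar $\sigma(\lambda)^k$ on the summand indexed by $\sigma$. So the minimal polynomial of $\lambda^k$ annihilates $f_*$ on $A^{2n}_{(2k)}(X)$. This polynomial is irreducible and $A^{2n}_{(2k)}(X)\ne0$, so it is the minimal polynomial of $f_*$.
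\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\lambda\in E(X)$ is not real, $E(X)$ and $\QQ(\lambda)$ are CM fields. By Proposition \ref{key}, it is enough to show that $(X,\QQ(\lambda))$ is admissible. In cases (c) and (d) this follows from Proposition \ref{k3adm}. In case (b) it is Proposition \ref{eis}, because $A_2$ has primitive vectors of squares $2$ and $6$.

In case (a), the map $f$ has degree $|\lambda|^{2n}=1$, and $K\subset\QQ(\lambda)$. We check the hypothesis of Proposition \ref{eis} when $\rho(X)=1$. Some power of $f$ acts on $\wt\Lambda$ with order $3$, as $\xi$ on $T(X)$ and trivially on $N(X)$. Being the invariant lattice of an isometry of order $3$ of a unimodular lattice, $N(X)$ is $3$-elementary. It is also even, positive definite and of rank $2$, so $N(X)\cong A_2$. It contains the primitive vector $v_X$, of square $2n-2$, as required.

If $[E(X):\QQ]\notin\{10,22\}$, we conclude by Proposition \ref{large}. Otherwise the order $m$ of $\lambda$ is a multiple of $3$ such that $\varphi(m)$ divides $10$ or $22$. Then $m\in\{3,6\}$ and $\QQ(\lambda)=K$, and we conclude by Proposition \ref{eis}.
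\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The pair $(X,E)$ is admissible, by Propositions \ref{large} and \ref{k3adm}. For $1\le k\le n$, let $S_k$ be a summand of $\sym^kt$ lifting the rational Hodge structure $\bigoplus_\sigma\sym^kT_\sigma$, where $\sigma$ runs over the embeddings of $E$. By (A3) and Proposition \ref{split}, we have $\bar h\cong\bigoplus_kS_k$ in $\MM^\circ$.

The $\sym^kT_\sigma$ are irreducible and pairwise non-isomorphic representations of the Hodge group. The endomorphism algebra of the cohomology of $\bigoplus_kS_k$ is therefore $E^n$, and its $k$-th factor acts on $\omega^k$ through the inclusion $E\subset\C$.

Lift the action of $\Gamma$ on $\bar h$ to an endomorphism of the Chow motive $\bigoplus_kS_k$. If $\Gamma^*\omega^k=0$ for all $k\ge1$, this lift is homologically trivial, and so nilpotent by Theorem \ref{nilp}. Conversely, suppose that $\Gamma_*$ is nilpotent on $A^{2n}_{hom}(X)=A_0(\bar h)$. Then $\Gamma$ is nilpotent on $\bar h$, because $A_0$ is faithful. So it is zero on each line $\C\omega^k$ with $k\ge1$.
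\end{proof}

\begin{proof}[Proof of Corollary \ref{corZ}]
Let $Y$ be the cubic, $F$ its Fano variety of lines, and $\psi\colon F\times F\dashrightarrow Z$ Voisin's map \cite{V2}. By Lemma \ref{cubic}, the transcendental part of $H_Y$ gives a $\mu_3$-stable summand $t$ of $h(Y)\otimes\LLL^{-1}$. The projection to $t$ kills the class of a plane section, since this class is invariant.

The families of lines and of twisted cubics define morphisms $\ell^F\colon h(F)\to t$ and $\ell^Z\colon h(Z)\to t$. For the second, note that the twisted cubics over a general point of $Z$ form a $\PP^2$, and so are rationally equivalent in $Y$. The point $\psi(l,l')$ is represented by the union of $l$ and a conic residual to $l'$. Hence
\begin{equation}\label{diff}
\ell^Z(\psi(l,l'))=\ell^F(l)-\ell^F(l').
\end{equation}
The map $\ell^F$ is injective on the cohomology of $t$ \cite{BD}. By (\ref{diff}), $\ell^Z$ identifies this cohomology with $T(Z)$. So $\ell^Z$ is a projection for the admissible pair $(Z,K)$. It intertwines $g$ with a generator of $\mu_3$, and Proposition \ref{key}(ii) gives the stated formulas for the decomposition defined by $\ell^Z$.

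It remains to compare the decompositions. In \cite[Section 3]{CCL}, the piece $A^8_{(2k)}(Z)$ is spanned by the cycles $\psi_*(z\times z')$ with $z\in A^4_{(2a)}(F)$, $z'\in A^4_{(2b)}(F)$ and $a+b=k$. Voisin's self-map $\phi$ of $F$ acts on $A^4_{(2a)}(F)$ by $\phi_*=(-2)^a$ \cite[Theorem 21.9]{SV}. As $2l+\phi(l)$ is a plane section, we have $\ell^F\circ\phi=-2\ell^F$. So $\ell^F_j$ kills $A^4_{(2a)}(F)$ for $j\ne a$. By (\ref{diff}) and the binomial formula, $\ell^Z_j$ kills $\psi_*(z\times z')$ for $j\ne k$. Each piece of the decomposition of \cite{CCL} is thus contained in the corresponding piece of ours, and the two decompositions coincide.
\end{proof}

\begin{remark}\label{left}
For a birational automorphism whose multiplier has order $m\ge3$, Theorem \ref{main} leaves out two situations. In the first, $\rho(X)=1$ and $m\in\{4,23,46\}$. In the second, $\rho(X)=3$, $m$ is prime to $3$, and $X$ is not a moduli space of twisted sheaves on a K3 surface. By Proposition \ref{key}, all that is missing is the admissibility of $(X,\QQ(\lambda))$. We also do not know whether ``nilpotently'' can be replaced by ``as zero'' in Theorem \ref{main2}.
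\end{remark}

\section{Some consequences}\label{sec:cons}

\subsection{Constant cycle subvarieties}

\begin{corollary}\label{ccs}
Let $f$ be as in Theorem \ref{main}. Consider the points $x\in X$ such that, for some $r$ with $\lambda^r\ne1$, the map $f^r$ is defined at $x$ and fixes it. All these points have the same class in $A^{2n}(X)$.
\end{corollary}

\begin{proof}
Take $\ell$ and $u$ as in Proposition \ref{key}. Then $\ell(x)=u^r\ell(x)$, and $1-u^r$ is invertible. So $\ell_k(x)=0$ for all $k\ge1$, and $x$ is the generator of degree one of $A^{2n}_{(0)}(X)$.
\end{proof}

When $\deg f>1$, the condition on $r$ is automatic, and the corollary applies to all periodic points. For the eightfold $Z$ of Corollary \ref{corZ}, it shows that the whole Lagrangian fixed locus of $g$ is a constant cycle subvariety. In \cite[Section 5]{CCL} this was obtained for its intersection with a stratum of Voisin's filtration.

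\subsection{Invariant cycles}

\begin{corollary}
Let $f$ be as in Theorem \ref{main}. Then $\ide-f_*$ is bijective on $A^{2n}_{hom}(X)$ if and only if $\lambda^k\ne1$ for $1\le k\le n$.
\end{corollary}

\begin{proof}
The minimal polynomial of $f_*$ on the non-zero space $A^{2n}_{(2k)}(X)$ vanishes at $1$ exactly when $\lambda^k=1$.
\end{proof}

For example, let $\iota$ be the anti-symplectic involution of $Z$. The multiplier of $g\iota$ has order $6$, and so $A_0(Z/\langle g\iota\rangle)=\QQ$.

\end{document}
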